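\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathbf E}
\newcommand{\wass}{\mathsf W_2}
\newcommand{\Ent}{\mathsf H}
\newcommand{\ee}{\mathfrak e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bd}{\,\overleftarrow{dB}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Sharp Error Bounds and Acceleration for Parallelized\\ Randomized Midpoint Langevin Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the parallelized randomized midpoint method for strongly log-concave densities with a Lipschitz log-gradient. With normalized step size $\bar h$ and $R$ parallel gradient evaluations, we show that the relative Wasserstein error of both the vanilla and the kinetic versions is of order $(\bar h/R)^{3/2}$, plus a term that decays geometrically with the number of inner iterations. The bound does not involve the condition number $\kappa$, and its leading term is attained. We also treat the kinetic method at arbitrarily low friction. There it reaches relative accuracy $\varepsilon$ in $\widetilde O(\sqrt\kappa)$ parallel rounds, and its sequential version needs $\widetilde O(\kappa^{2/3}\varepsilon^{-2/3})$ gradients.
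\end{abstract}

\section{Introduction}

When many gradients can be computed at once, the running time of a sampler is governed by its number of sequential rounds and by the number of processors each round occupies. Shen and Lee \cite{SL} proposed a Langevin sampler suited to this setting. It cuts a time step into $R$ cells, draws a random time in each, and approximates the trajectory at all these times by Picard iteration. Yu and Dalalyan \cite{YD} extended the method to the vanilla Langevin diffusion and bounded the error of both versions, called pRLMC and pRKLMC, for general $R$. Their bounds extend those of \cite{HBE,YKD} for the sequential algorithms RLMC and RKLMC. Parallel schemes without randomization are studied in \cite{ACV,ZS}. In all these analyses the number of rounds is at least linear in the condition number $\kappa$.

The true error of the randomized schemes has remained unknown, even for $R=1$. Chen, Chewi, Lu and Zhang \cite{CCLZ} recently showed that, in dimension $p$ and at fixed absolute accuracy, RLMC needs order $p^{1/3}$ steps. They record $p^{1/2}$ as the best upper bound and leave the gap open. For the kinetic diffusion, Lu \cite{Lu} proved entropy decay at the accelerated rate when the friction is low, while the bounds of \cite{SL,YKD,YD} require high friction. Our contributions are as follows.
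\begin{itemize}
\item \textbf{Vanilla Langevin diffusion.} Theorem~\ref{thm:1} bounds the relative error of pRLMC by $(\bar h/R)^{3/2}+\bar h^{Q-1/2}$, where $Q$ is the number of rounds per step. Neither this bound nor the step size condition involves $\kappa$. For RLMC it gives $\widetilde O(\kappa p^{1/3})$ steps, which closes the gap in the dimension.
\item \textbf{Kinetic Langevin diffusion.} Theorem~\ref{thm:2} proves the analogous bound at high friction. Theorem~\ref{thm:3} covers all lower frictions and reduces the number of rounds from $\widetilde O(\kappa)$ to $\widetilde O(\sqrt\kappa)$.
\item \textbf{Optimality.} Propositions~\ref{prop:1} and~\ref{prop:2} show that the leading terms are attained, including the dependence on a small friction. They also show that the stability condition in Theorem~\ref{thm:3} is necessary.
\end{itemize}
Section~\ref{sec:disc} converts these bounds into running times, first with an unlimited and then with a limited number of processors.

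\medskip\noindent\textbf{Notation.} We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|_{\rm op}$ for the operator norm, and $\|Z\|=(\E|Z|^2)^{1/2}$. The Wasserstein-2 distance is $\wass$ and the differential entropy is $\Ent$. The letters $c,C$ denote positive universal constants that may change from line to line, and $c_0$ is a sufficiently small universal constant. The symbol $\asymp$ hides universal factors and $\widetilde O$ hides logarithms.

\section{The parallelized method for the vanilla Langevin diffusion}

The target is the density $\pi\propto e^{-f}$ on $\RR^p$. The following assumption is in force throughout.

\begin{assumption}\label{asm}
The function $f$ is twice differentiable and $mI\preccurlyeq\nabla^2f\preccurlyeq MI$ on $\RR^p$, with $0<m\le M$. We set $\kappa=M/m$.
\end{assumption}

Fix a step size $h$ and integers $R\ge1$, $Q\ge2$, and put $\delta=h/R$. Let $W$ be a Brownian motion and let $\vartheta_0\sim\nu_0$ be square integrable and independent of $W$. At step $k$, draw independent times $\tau_r$, uniform on $[(r-1)\delta,r\delta]$, for $r=1,\dots,R$. Write $W^k_t=W_{kh+t}-W_{kh}$. The algorithm pRLMC \cite[Algorithm 1]{YD} sets $\vartheta_k^{(0,r)}=\vartheta_k$ and computes, for $q=1,\dots,Q-1$,
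\begin{align*}
\vartheta_k^{(q,r)}&=\vartheta_k-\delta\sum_{i<r}\nabla f(\vartheta_k^{(q-1,i)})-\big(\tau_r-(r-1)\delta\big)\nabla f(\vartheta_k^{(q-1,r)})+\sqrt2\,W^k_{\tau_r},\\
\vartheta_{k+1}&=\vartheta_k-\delta\sum_{r=1}^R\nabla f(\vartheta_k^{(Q-1,r)})+\sqrt2\,W^k_h .
\end{align*}
One step costs $Q$ rounds of $R$ gradients. The case $R=1$, $Q=2$ is RLMC. We denote the law of $\vartheta_n$ by $\nu_n$. All proofs are in the appendices.

\begin{theorem}\label{thm:1}
If $\bar h=Mh\le c_0$, then for all $R\ge1$, $Q\ge2$ and $n\ge1$, pRLMC satisfies
\[
\wass(\nu_n,\pi)\le e^{-mnh/2}\,\wass(\nu_0,\pi)+C\Big\{\Big(\frac{\bar h}R\Big)^{3/2}+\bar h^{Q-1/2}\Big\}\sqrt{\frac pm}.
\]
\end{theorem}

In \cite[Theorem 1]{YD} the expression in braces is
\[
\bar h^Q+\frac{\bar h}{\sqrt R}+\sqrt\kappa\,\Big(\bar h^{Q-1/2}+\frac{\bar h^{3/2}}R\Big),
\]
and the step size condition depends on $\kappa$. Theorem~\ref{thm:1} removes $\kappa$ from both and improves the powers of $\bar h$ and $R$. These powers cannot be improved further.

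\begin{proposition}\label{prop:1}
Let $f(\theta)=M|\theta|^2/2$, $\nu_0=\pi$, $\bar h=Mh\le c_0$ and $n\bar h\ge1$. Then pRLMC satisfies
\[
\liminf_{p\to\infty}\frac{\wass(\nu_n,\pi)}{\sqrt{p/M}}\ge c\Big(\frac{\bar h}R\Big)^{3/2}-C\bar h^{Q}.
\]
\end{proposition}

The worst-case relative error is therefore exactly of order $(\bar h/R)^{3/2}$ whenever the first term in Theorem~\ref{thm:1} dominates the second. This includes RLMC. The mechanism behind the lower bound is a random variance shared by all coordinates. It was identified for $R=1$ in \cite{CCLZ}.

\section{The parallelized method for the kinetic Langevin diffusion}

We write the kinetic diffusion with friction $\gamma>0$ as
\begin{equation}\label{eq:kld}
dY_t=P_t\,dt,\qquad dP_t=-\big(\gamma P_t+\nabla f(Y_t)\big)dt+\sqrt{2\gamma}\,dW_t .
\end{equation}
Its invariant law is $\pi\otimes\mathcal N(0,I)$. The friction, step size and velocity of \cite{YD} are $\gamma^2$, $h/\gamma$ and $\gamma P$ in this parametrization. Set
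\[
\psi(t)=\frac{1-e^{-\gamma t}}\gamma,\qquad \Psi(t)=\int_0^t\psi,\qquad
\vartheta_k(t)=\vartheta_k+\psi(t)\bv_k+\sqrt{2\gamma}\int_0^t\psi(t-s)\,dW^k_s .
\]
The algorithm pRKLMC (\cite{SL}, \cite[Algorithm 2]{YD}) starts from an independent velocity $\bv_0\sim\mathcal N(0,I)$. It sets $\vartheta_k^{(0,r)}=\vartheta_k$ and computes, for $q=1,\dots,Q-1$,
\begin{align*}
\vartheta_k^{(q,r)}&=\vartheta_k(\tau_r)-\sum_{i<r}b_{ri}\nabla f(\vartheta_k^{(q-1,i)})-\Psi\big(\tau_r-(r-1)\delta\big)\nabla f(\vartheta_k^{(q-1,r)}),\\
\vartheta_{k+1}&=\vartheta_k(h)-\delta\sum_{r}\psi(h-\tau_r)\nabla f(\vartheta_k^{(Q-1,r)}),\\
\bv_{k+1}&=e^{-\gamma h}\bv_k-\delta\sum_re^{-\gamma(h-\tau_r)}\nabla f(\vartheta_k^{(Q-1,r)})+\sqrt{2\gamma}\int_0^he^{-\gamma(h-s)}dW^k_s .
\end{align*}
The \emph{original weights} are $b_{ri}=\int_{(i-1)\delta}^{i\delta}\psi(\tau_r-s)\,ds$. We also consider the \emph{matched weights} $b_{ri}=\delta\psi(\tau_r-\tau_i)$, which use the same quadrature as the final update. The two choices coincide for $R=1$. The case $R=1$, $Q=2$ is RKLMC.

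\begin{theorem}\label{thm:2}
Let $\gamma\ge2\sqrt M$ and $\bar h=\gamma h\le c_0$. With either choice of weights, for all $R\ge 1$, $Q\ge2$ and $n\ge1$,
\[
\wass(\nu_n,\pi)\le\sqrt2\,e^{-mnh/(2\gamma)}\,\wass(\nu_0,\pi)+C\Big\{\Big(\frac{\bar h}R\Big)^{3/2}+\bar h^{2Q-1}\Big\}\sqrt{\frac pm}.
\]
\end{theorem}

The corresponding expression in \cite[Theorem 2]{YD}, which assumes $\gamma\ge\sqrt{5M}$, is of order
\[
\frac{\bar h^{3/2}}R+\bar h^{Q-1/2}+\sqrt\kappa\,\Big(\frac{\bar h^3}{R^{3/2}}+\bar h^{2Q-1}\Big).
\]

We turn to the remaining frictions, $\gamma\le2\sqrt M$. Put $\bar h=\sqrt M h$ and $\lambda=\min(\gamma,m/\gamma)$. Let $\iota=0$ if $R=1$ or the weights are matched, and $\iota=1$ otherwise. Define
\[
\ee=\bar h^{2Q-1}+\iota\,\frac{\bar h^2}{R^{3/2}},\qquad
E_0=\Big(\frac{\sqrt M}\gamma\Big)^{1/2}\Big(\frac{\bar h}R\Big)^{3/2},\qquad
E=E_0+\Big(\frac M{\gamma\lambda}\Big)^{1/2}\ee .
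\]

\begin{theorem}\label{thm:3}
Let $0<\gamma\le2\sqrt M$, $\bar h\le c_0$ and $E\le c_0$. Then, for all $n\ge1$,
\[
\wass(\nu_n,\pi)\le C\Big(\frac{\kappa\sqrt M}\gamma\Big)^{1/2}e^{-c\lambda nh}\,\wass(\nu_0,\pi)+CE\sqrt{\frac pm}.
\]
\end{theorem}

The choice $\gamma=\sqrt m$ gives the accelerated rate $\lambda=\sqrt m$, with $E=\kappa^{1/4}(\bar h/R)^{3/2}+\sqrt\kappa\,\ee$. The next result shows that the term $E_0$ is attained and that $E_0$ must stay bounded.

\begin{proposition}\label{prop:2}
Let $0<\gamma\le2\sqrt M$ and $\bar h=\sqrt Mh\le c_0$.
\begin{enumerate}
\item[(a)] If $f(\theta)=M|\theta|^2/2$, $\nu_0=\pi$, $E_0\le c_0$ and $\gamma nh\ge1$, then
\[
\liminf_{p\to\infty}\frac{\wass(\nu_n,\pi)}{\sqrt{p/M}}\ge cE_0-C\frac{\sqrt M}\gamma\,\ee .
\]
\item[(b)] Let $f$ be quadratic, with $M$ an eigenvalue of its Hessian, and let $E_0^2\ge1/c_0$. Suppose that $R=1$, or that the weights are matched and $\bar h^{2Q-1}\le c_0(\bar h/R)^3$. Then $\sup_n\wass(\nu_n,\pi)=\infty$.
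\end{enumerate}
\end{proposition}

Part (a) matches Theorem~\ref{thm:3} for RKLMC. For large $Q$ it matches Theorem~\ref{thm:3} with the matched weights, and Theorem~\ref{thm:2} at $\gamma=2\sqrt M$ with either weights. Part (b) holds for every $\kappa$. At $\gamma=\sqrt m$ it forces $\bar h/R\le C\kappa^{-1/6}$.

\section{Discussion}\label{sec:disc}

Let $\varepsilon\in(0,1/2)$. We ask for $\wass(\nu_n,\pi)\le\varepsilon\sqrt{p/m}$, starting from a law with $\wass(\nu_0,\pi)\le\sqrt{p/m}$. The point mass at the minimizer of $f$ is such a law. The two corollaries below follow by substitution in Theorems~\ref{thm:1}--\ref{thm:3}.

\subsection{Running time with unlimited parallel units}

\begin{corollary}
With $\bar h$ equal to a small constant, parameters of the following orders suffice.
\[
\begin{array}{l|ccc}
&n&Q&R\\ \hline
\text{pRLMC, or pRKLMC with }\gamma=2\sqrt M&\kappa\log(1/\varepsilon)&\log(1/\varepsilon)&\varepsilon^{-2/3}\\
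\text{pRKLMC, }\gamma=\sqrt m,\text{ original weights}&\sqrt\kappa\log(\kappa/\varepsilon)&\log(\kappa/\varepsilon)&\kappa^{1/3}\varepsilon^{-2/3}\\
\text{pRKLMC, }\gamma=\sqrt m,\text{ matched weights}&\sqrt\kappa\log(\kappa/\varepsilon)&\log(\kappa/\varepsilon)&\kappa^{1/6}\varepsilon^{-2/3}
\end{array}
\]
\end{corollary}

In \cite{YD} both algorithms use $\widetilde O(\kappa)$ rounds, with $R\asymp\varepsilon^{-2}+\sqrt\kappa/\varepsilon$ for pRLMC and $R\asymp\varepsilon^{-1}+\kappa^{1/3}\varepsilon^{-2/3}$ for pRKLMC. Thus the unmodified pRKLMC saves a factor of about $\sqrt\kappa$ in rounds with no more processors.

\subsection{Running time with limited parallel units}

\begin{corollary}
Fix $R$, and take $Q$ as in the table, or $Q=2$ if $R=1$. For a suitable $h$, it suffices to take
\begin{align*}
n&\asymp\kappa\Big(1+\frac1{R\varepsilon^{2/3}}\Big)\log\frac1\varepsilon&&\text{for pRLMC, or pRKLMC with }\gamma=2\sqrt M,\\
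n&\asymp\sqrt\kappa\Big(1+\frac{\kappa^{1/6}}{R\varepsilon^{2/3}}+\frac{\iota\,\kappa^{1/4}}{R^{3/4}\varepsilon^{1/2}}\Big)\log\frac\kappa\varepsilon&&\text{for pRKLMC with }\gamma=\sqrt m .
\end{align*}
\end{corollary}

\subsection{Rounds versus total number of gradients}

In the first line of the last corollary, and in the second when $\iota=0$, the speed-up is linear in $R$ until the number of rounds saturates. Parallelization then costs only a logarithmic factor in total work. The totals are $\widetilde O(\kappa\varepsilon^{-2/3})$ and $\widetilde O(\kappa^{2/3}\varepsilon^{-2/3})$. The bounds in \cite{YKD,SL} are $\widetilde O(\kappa\varepsilon^{-1}+\kappa^{4/3}\varepsilon^{-2/3})$ for RLMC and $\widetilde O(\kappa\varepsilon^{-2/3}+\kappa^{7/6}\varepsilon^{-1/3})$ for RKLMC.

At fixed absolute accuracy, that is $\varepsilon\asymp p^{-1/2}$, our totals are $\widetilde O(\kappa p^{1/3})$ and $\widetilde O(\kappa^{2/3}p^{1/3})$. The first improves on the bound $\widetilde O(\kappa^{4/3}p^{1/3})$ for Heun's method in \cite{CCLZ}. For a variant of RKLMC, Altschuler, Chewi and Zhang \cite{ACZ} obtained $\widetilde O(\kappa p^{1/3})$ at high friction and $\widetilde O(\kappa^{5/6}p^{5/3})$ at low friction, both in Kullback--Leibler divergence. Our second total equals the cost of the rejection sampler of \cite{CCRZ} at this accuracy. It is smaller for larger $\varepsilon$, while that sampler is better for smaller $\varepsilon$. Other algorithms attain smaller powers of $p$ or of $1/\varepsilon$ \cite{SN,CCLZ,SPH,OAI}. Our optimality statements concern the randomized midpoint method only.

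Some points remain open. We do not know whether the terms involving $Q$ are optimal, or whether the term with $\iota=1$ is necessary. The lower bounds in Propositions~\ref{prop:1} and~\ref{prop:2}(a) take $m=M$ and $p\to\infty$, so they do not exclude a smaller relative error for large $\kappa$ or fixed $p$. Finally, unlike those of \cite{YD}, our constants are not explicit.

\appendix
\section{Proof of the upper bound for pRLMC}

The following conventions apply in all appendices. By rescaling, $M=1$, so that $\bar h=h$ and $m\le1$. We may assume that $f$ is smooth, with bounded derivatives of every order at least two. Indeed, convolution with a narrow Gaussian preserves Assumption~\ref{asm} and changes $\nabla f$ uniformly little, so $\nu_n$ and $\pi$ change little in $\wass$. Integration by parts gives $\int|\nabla f|^2d\pi=\int\Delta f\,d\pi\le p$.

We number the cells $[j\delta,(j+1)\delta]$ consecutively across steps, from $j=0$. The random time in cell $j$ is the \emph{node} $t_j=j\delta+u_j$, where the $u_j$ are independent and uniform on $[0,\delta]$. Let $\theta_j$ be the last Picard iterate at this node, and let $g_j=\nabla f(\theta_j)$. Neither depends on later nodes. The symbol $\cE$ denotes expectation conditionally on all the nodes. On $[0,\delta]$ define
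\[
\mu_j(ds)=ds-\delta\,\mathrm{Dirac}_{u_j}(ds),\qquad \varphi_j(s)=\mu_j([0,s])=s-\delta\mathbf 1_{s\ge u_j}.
\]
Both are centered with respect to $u_j$.

\medskip\noindent\textbf{Proof overview.} Under the synchronous coupling, the quadrature errors add up to order $\delta$ per unit time. We split them into a corrector of order $\delta^{3/2}$, a small forward martingale and a backward martingale. The backward martingale is then absorbed exactly into the Brownian increment of the next cell. Correctors of this kind are used for deterministic schemes in \cite{PW,CCLZ}, and Gaussian absorption of centered errors in \cite{SN,CCLZ}. We also use the forward--backward decomposition of \cite{LZ} and a covariance completion as in \cite{EMZ}. The condition number is removed by the next inequality, familiar from the analysis of extragradient methods.

\begin{lemma}\label{lem:three}
If $G=\nabla f(a)-\nabla f(b)$ and $a-b=z+r$, then $2\ip Gz\ge|G|^2+m|z|^2-|r|^2$.
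\end{lemma}

Let $X_0=\vartheta_0$ and $X_{j+1}=X_j-\delta g_j+\sqrt2(W_{(j+1)\delta}-W_{j\delta})$, so that $X_{kR}=\vartheta_k$.

\begin{lemma}\label{lem:picard}
We have $\theta_j=X_j-u_jg_j+\sqrt2(W_{t_j}-W_{j\delta})+e_j$, where $\|e_j\|\le Ch^{Q-1}(h\|g_j\|+\sqrt{hp})$.
\end{lemma}

\begin{lemma}\label{lem:dec}
There are maps $\chi_j:\RR^p\to\RR^p$, depending on the nodes, with $\chi_0=0$ and the following property. Suppose that, conditionally on the nodes, $(Y_s)_{0\le s\le\delta}$ is a stationary solution of $dY=-\nabla f(Y)ds+\sqrt2\,dB$. Then
\begin{equation}\label{eq:dec}
\int\nabla f(Y_s)\,\mu_j(ds)+\chi_j(Y_0)=\chi_{j+1}(Y_\delta)+\xi_j+\eta_j,
\end{equation}
where:
\begin{enumerate}
\item[(i)] given the nodes and $Y_\delta$, the vector $\xi_j$ is the terminal value of a continuous martingale of the time-reversed path, started at $0$, with quadratic variation $\Sigma_j\preccurlyeq\delta I$;
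\item[(ii)] $\eta_j$ is an It\^o integral against $B$ over $[\delta/2,\delta]$, with a bounded adapted integrand;
\item[(iii)] $\|\chi_j(Y_0)\|^2+\|\xi_j\|^2+\|\Sigma_j/\delta\|^2\le C\delta^3p$ and $\|\eta_j\|^2\le C\delta^4p$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
We construct, cell by cell, a process $Y$ whose restriction to each cell is a stationary Langevin path given the nodes. It need not be Markov across cells. Let $Y_0\sim\pi$ be optimally coupled with $X_0$, independently of $W$ and the nodes. Set $\xi_{-1}=0$ and $\Sigma_{-1}=0$.

Suppose that $Y$ has been built up to time $j\delta$. Put $w_j=W_{j\delta+\delta/2}-W_{j\delta}$ and
\[
b_j=\xi_{j-1}/\sqrt2+(I-\Sigma_{j-1}/\delta)^{1/2}w_j .
\]
For $a\in\RR^p$, integrating out $w_j$ and using (i) gives
\[
\cE\big[e^{i\sqrt2\ip a{b_j}}\,\big|\,Y_{j\delta}\big]=e^{-\delta|a|^2/2}\,\cE\big[e^{i\ip a{\xi_{j-1}}+a^\top\Sigma_{j-1}a/2}\,\big|\,Y_{j\delta}\big]=e^{-\delta|a|^2/2}.
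\]
The last equality holds because the exponential martingale is bounded. So $b_j$ has law $\mathcal N(0,\frac\delta2I)$ and is independent of $Y_{j\delta}$. The bridge of $W$ on the first half of the cell, and its increments on the second half, are independent of $(Y_{j\delta},b_j)$. Hence
\[
B_s=W_{j\delta+s}-W_{j\delta}+\min(2s/\delta,1)(b_j-w_j),\qquad 0\le s\le\delta,
\]
is a Brownian motion independent of $Y_{j\delta}$. We drive $Y$ by $B$ on cell $j$. This defines $\xi_j,\Sigma_j,\eta_j$ and completes the induction.

We have $\sqrt2(w_j-b_j)=\eta_j'-\xi_{j-1}$, where
\[
\eta_j'=\sqrt2\big(I-(I-\Sigma_{j-1}/\delta)^{1/2}\big)w_j,\qquad\|\eta_j'\|^2\le\delta\|\Sigma_{j-1}/\delta\|^2\le C\delta^4p .
\]
Let $\mathcal F_j$ be generated by the nodes, $X_0$, $Y_0$, and $W$ up to time $j\delta$. Both $\eta_j'$ and $\eta_j$ are centered given $\mathcal F_j$. For $\eta_j$, this is because $dB=dW$ on the second half of the cell. Define
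\[
z_j=X_j-Y_{j\delta}-\chi_j(Y_{j\delta})-\xi_{j-1},\qquad G_j=g_j-\nabla f(Y_{t_j}).
\]
Then $z_j$ is $\mathcal F_j$-measurable, and \eqref{eq:dec} gives
\begin{equation}\label{eq:zrec}
z_{j+1}=z_j-\delta G_j+\eta_j+\eta_j' .
\end{equation}
By Lemma~\ref{lem:picard}, $\theta_j-Y_{t_j}=z_j+r_j$ with
\[
r_j=\chi_j(Y_{j\delta})+\xi_{j-1}+\min(2u_j/\delta,1)(\eta_j'-\xi_{j-1})+e_j-u_jG_j+\int_{j\delta}^{t_j}\big(\nabla f(Y_s)-\nabla f(Y_{t_j})\big)ds .
\]
Within a cell, $\cE|Y_s-Y_t|^2\le C\delta p$. Also $\|g_j\|\le\|G_j\|+\sqrt p$. Therefore
\[
\|r_j\|\le Ch\|G_j\|+C(\delta^{3/2}+h^{Q-1/2})\sqrt p .
\]
Square \eqref{eq:zrec} and apply Lemma~\ref{lem:three}:
\begin{align*}
\|z_{j+1}\|^2&\le(1-m\delta)\|z_j\|^2-(\delta-2\delta^2)\|G_j\|^2+\delta\|r_j\|^2+C\delta^4p\\
&\le(1-m\delta)\|z_j\|^2+C\delta(\delta^3+h^{2Q-1})p .
\end{align*}
The theorem follows by iteration, since $Y_{j\delta}\sim\pi$ and $\|X_j-Y_{j\delta}\|\le\|z_j\|+C\delta^{3/2}\sqrt p$.
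\end{proof}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Write $G=H(z+r)$ with $mI\preccurlyeq H\preccurlyeq I$. Then
\[
2\ip Gz=\ip{H(z+r)}{z+r}+\ip{Hz}z-\ip{Hr}r ,
\]
and the claim follows from $H^2\preccurlyeq H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:picard}]
The vector $-e_j$ is the change that one more Picard sweep would make to $\theta_j$. A sweep is $h$-Lipschitz for the norm $\max_r\|\cdot\|$. In step $k$, the first sweep has size $d\le h\|\nabla f(\vartheta_k)\|+\sqrt{2hp}$. Hence $\|e_j\|\le h^{Q-1}d$ and $\|\theta_j-\vartheta_k\|\le2d$. The latter gives $\|\nabla f(\vartheta_k)\|\le\|g_j\|+2d$, so $d\le C(h\|g_j\|+\sqrt{hp})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
Let $\cL=\Delta-\nabla f\cdot\nabla$, and let $S_t=e^{t\cL}$ act componentwise. By synchronous coupling, $S_t$ does not increase Lipschitz constants. Put $a(s)=\exp(-8(s-\delta/2)_+)$ and $\rho=a(\delta)=e^{-4\delta}$. Define $\zeta_0=0$ and
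\[
\zeta_{j+1}=\rho S_\delta\zeta_j+\int_0^\delta\varphi_j(r)S_{\delta-r}\nabla f\,dr,\qquad\chi_j=\cL\zeta_j .
\]
Since $\varphi_j$ vanishes at $0$ and $\delta$, integration by parts in $r$ gives
\begin{equation}\label{eq:chi}
\chi_{j+1}=\rho S_\delta\chi_j+\int S_{\delta-r}\nabla f\,\mu_j(dr).
\end{equation}

\emph{The decomposition.} By reversibility, $(Y_{\delta-s})_s$ solves the Langevin equation with a Brownian motion independent of $Y_\delta$. We write $\bd$ for It\^o integration against it. It\^o's formula in reversed time gives
\begin{align*}
\nabla f(Y_r)&=S_{\delta-r}\nabla f(Y_\delta)+\sqrt2\int_r^\delta\nabla S_{s-r}\nabla f(Y_s)\bd_s,\\
\chi_j(Y_0)&=\rho S_\delta\chi_j(Y_\delta)-\int_{\delta/2}^\delta a'(s)S_s\chi_j(Y_s)\,ds+\sqrt2\int_0^\delta a(s)\nabla S_s\chi_j(Y_s)\bd_s .
\end{align*}
Let $Z_s=a'(s)S_s\zeta_j$ on $[\delta/2,\delta]$, and $Z_s=0$ before. Apply It\^o's formula to $Z_s(Y_s)$ on $[\delta/2,\delta]$ in both time directions and add. The boundary terms and time derivatives cancel, leaving
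\[
-\int_{\delta/2}^\delta\cL Z_s(Y_s)\,ds=\frac1{\sqrt2}\int_{\delta/2}^\delta\nabla Z_s(Y_s)\,dB_s+\frac1{\sqrt2}\int_{\delta/2}^\delta\nabla Z_s(Y_s)\bd_s .
\]
Call the forward integral on the right $\eta_j$. As $\cL Z_s=a'(s)S_s\chi_j$, we obtain \eqref{eq:dec} with $\xi_j=\sqrt2\int_0^\delta A_s(Y_s)\bd_s$ and $\Sigma_j=2\int_0^\delta A_sA_s^\top(Y_s)\,ds$, where
\[
A_s=a(s)\nabla S_s\chi_j+\tfrac12\nabla Z_s+\int_{[0,s]}\nabla S_{s-r}\nabla f\,\mu_j(dr).
\]

\emph{Operator norms.} Unrolling the recursions gives $A_s=\sum_{i\le j}A_s^i$. Here the matrix field $A^i_s$ depends on the nodes only through $u_i$, is centered, and satisfies $\|A_s^i\|_{\rm op}\le\epsilon_i$ with
\[
\epsilon_j=2\delta,\qquad\epsilon_i=(2\delta+4\delta^2)\rho^{j-1-i}\quad(i<j).
\]
Thus $\sum_i\epsilon_i\le\frac12+C\delta\le1/\sqrt2$, which gives $\Sigma_j\preccurlyeq\delta I$. Also $\sum_i\epsilon_i^2\le C\delta$.

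\emph{Second moments.} In the rest of the proof, $\|\cdot\|$ integrates over the nodes and an independent point of law $\pi$. Let $\sigma$ be the sum of the spectral measures of the components of $\nabla f$ for $-\cL$ on $L^2(\pi)$. Then $\int x\,\sigma(dx)=\int|\nabla^2f|^2d\pi\le p$. We have
\[
\Big|\int e^{-x(\delta-r)}\mu_i(dr)\Big|\le\delta(1\wedge x\delta),\qquad\sum_{k\ge0}(1\wedge x\delta)^2e^{-2xk\delta}\le C(1\wedge x\delta).
\]
Contributions of different nodes to \eqref{eq:chi} are orthogonal, so
\[
\|\chi_j\|^2\le C\delta^2\!\int(1\wedge x\delta)\,\sigma(dx)\le C\delta^3p,\qquad
\|\nabla S_s\chi_j\|^2\le C\delta^2\!\int x\,\sigma(dx)\le C\delta^2p .
\]
In the same way, $\|\nabla S_s\zeta_j\|^2\le\sum_k\rho^{2k}\delta^4p\le C\delta^3p$. Hence $\|A_s\|^2\le C\delta^2p$. It\^o's isometry gives the bounds on $\xi_j$ and $\eta_j$.

\emph{Fourth moments.} Write $A_sA_s^\top=D+T+T^\top$, with $D=\sum_iA^i_s(A^i_s)^\top$ and $T=\sum_{i<k}A^i_s(A^k_s)^\top$. We have $|D|^2\le\|D\|_{\rm op}\tr D$, and the terms of $T$ are orthogonal. So $\|D\|^2$ and $\|T\|^2$ are both at most
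\[
\Big(\sum_i\epsilon_i^2\Big)\sum_k\|A_s^k\|^2=\Big(\sum_i\epsilon_i^2\Big)\|A_s\|^2\le C\delta^3p .
\]
This gives the bound on $\Sigma_j/\delta$.
\end{proof}

\section{Proofs of the upper bounds for pRKLMC}

We assume $\gamma\le2$. Let $(X_t,V_t)$ start at $(\vartheta_0,\bv_0)$ and solve $dX=V\,dt$, $dV=-\gamma V\,dt+\sqrt{2\gamma}\,dW$ between nodes, with $V$ jumping by $-\delta g_j$ at time $t_j$. Then $(X_{kh},V_{kh})=(\vartheta_k,\bv_k)$. Define $e_j$ and $\Lambda_j$ by
\begin{equation}\label{eq:ej}
\theta_j=X_{t_j}-\Psi(u_j)g_j+e_j,\qquad\Lambda_j=\sqrt p+\|V_{j\delta}\|+\|\nabla f(X_{j\delta})\| .
\end{equation}

\begin{lemma}\label{lem:node}
We have $\|e_j\|\le C\ee\Lambda_j$ and $\|\theta_j-X_{j\delta}\|\le C(\delta+\ee)\Lambda_j$.
\end{lemma}

\medskip\noindent\textbf{Proof overview.} Theorem~\ref{thm:2} follows from a synchronous coupling and Lemma~\ref{lem:three}. For Theorem~\ref{thm:3} we condition on the nodes and use the modified entropy of Lu \cite{Lu}; see \cite{LL} for a version with a control force. A jump of the velocity by a function of the position preserves entropy. The discretization error therefore enters only through expectations of explicit functions, and these cancel to fourth order when averaged over the node. The errors $e_j$ are handled by an auxiliary process that tracks the algorithm, in the spirit of \cite{ACZ}.

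\subsection{Proof of Theorem~\ref{thm:2}}

Before rescaling, replace $M$ by $\gamma^2/4$. We may then take $M=1$ and $\gamma=2$. Let $(Y,P)$ be the stationary solution of \eqref{eq:kld} driven by $W$, with $P_0=\bv_0$ and $Y_0$ optimally coupled with $\vartheta_0$. Put
\[
y_j=\tfrac12(V_{j\delta}-P_{j\delta}),\qquad z_j=X_{j\delta}-Y_{j\delta}+y_j,\qquad G_j=g_j-\nabla f(Y_{t_j}).
\]
Then
\[
z_{j+1}=z_j-\tfrac\delta2G_j+\tfrac12n_j,\qquad y_{j+1}=e^{-2\delta}y_j-\tfrac\delta2e^{-2(\delta-u_j)}G_j+\tfrac12n_j',
\]
where $n_j=\int\nabla f(Y_{j\delta+s})\mu_j(ds)$, and $n_j'$ has the additional factor $e^{-2(\delta-s)}$ in the integrand. Both are centered with respect to $u_j$, on which $z_j$ and $y_j$ do not depend. Both have norm at most $C\delta^2\sqrt p$, because $\|Y_t-Y_s\|\le|t-s|\sqrt p$.

Lemma~\ref{lem:node} gives $\|\nabla f(X_{j\delta})\|\le\|g_j\|+Ch\Lambda_j$, whence $\Lambda_j\le C(\sqrt p+\|y_j\|+\|G_j\|)$. By \eqref{eq:ej}, $\theta_j-Y_{t_j}=z_j-y_j+r_j$ with
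\[
\|r_j\|\le2\delta\|y_j\|+C(\delta^2+\ee)\Lambda_j\le Ch(\|y_j\|+\|G_j\|)+C(\delta^{3/2}+h^{2Q-1})\sqrt p .
\]
Squaring the two recursions and using Lemma~\ref{lem:three}, we get
\begin{align*}
\|z_{j+1}\|^2&\le(1-\tfrac{m\delta}2)\|z_j\|^2-\tfrac{\delta-\delta^2}2\|G_j\|^2+\delta\|y_j\|^2+\delta\|r_j\|^2+C\delta^4p,\\
\|y_{j+1}\|^2&\le(e^{-4\delta}+\delta)\|y_j\|^2+(\tfrac\delta4+\tfrac{\delta^2}2)\|G_j\|^2+C\delta^4p .
\end{align*}
For $h\le c_0$, the sum $\mathcal V_j=\|z_j\|^2+\|y_j\|^2$ therefore satisfies
\[
\mathcal V_{j+1}\le(1-\tfrac{m\delta}2)\mathcal V_j+C\delta(\delta^3+h^{4Q-2})p .
\]
We conclude using $\mathcal V_0=\wass^2(\nu_0,\pi)$ and $\|X_{j\delta}-Y_{j\delta}\|^2\le2\mathcal V_j$. \qed

\subsection{Proof of Theorem~\ref{thm:3}}

Normalize $f$ so that $\pi=e^{-f}$. We use two standard inequalities \cite{BGL}. Talagrand's inequality $\wass^2(\nu,\pi)\le\frac2m\mathrm{KL}(\nu\|\pi)$ holds for every $m$-strongly log-concave $\pi$. The Gaussian log-Sobolev inequality bounds the relative entropy with respect to $\mathcal N(0,I)$ by half the relative Fisher information.

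\medskip\noindent\emph{Step 1: an auxiliary process.} Let $f_a(x)=\min_\theta\{f(\theta)+|x-\theta|^2/(2a)\}$ be the Moreau envelope. Its gradient is $1$-Lipschitz, and $\nabla f_a(x)=\nabla f(\theta)$ when $\theta+a\nabla f(\theta)=x$. So \eqref{eq:ej} says that $g_j=\nabla f_{\Psi(u_j)}(X_{t_j}+e_j)$.

Let $x_0\sim\pi$ be optimally coupled with $\vartheta_0$, and let $v_0=\bv_0$. On cell $j$, let
\[
dx=v\,dt,\qquad dv=(\beta_j-\gamma v)\,dt+\sqrt{2\gamma}\,dW,
\]
with $v$ jumping by $-\delta\nabla f_{\Psi(u_j)}(x_{t_j})$ at time $t_j$. The control is
\[
\beta_j=-4a_j-(4-\gamma)b_j,\qquad\text{where }a_j=x_{j\delta}-X_{j\delta},\quad b_j=v_{j\delta}-V_{j\delta}.
\]
The jumps of $v$ and $V$ differ by at most $\delta(|x_{t_j}-X_{t_j}|+|e_j|)$. Put $s_j=b_j+2a_j$ and $N_j=|a_j|+|s_j|$. Up to errors bounded by $C\delta^2(N_j+|e_j|)$, we have
\[
a_{j+1}=(1-2\delta)a_j+\delta s_j,\qquad|s_{j+1}-(1-2\delta)s_j|\le\delta(|a_j|+|e_j|).
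\]
Hence $N_{j+1}\le(1-\delta/2)N_j+2\delta|e_j|$. By convexity of the square,
\begin{equation}\label{eq:track}
\|N_{j+1}\|^2\le(1-\tfrac\delta2)\|N_j\|^2+C\delta\ee^2\Lambda_j^2,\qquad|\beta_j|\le CN_j .
\end{equation}

\medskip\noindent\emph{Step 2: one cell.} Shift time so that the cell is $[0,\delta]$, and drop the index $j$. All laws and entropies are conditional on the nodes. Define
\[
\tilde v_t=v_t-\varphi(t)\nabla f(x_t),\qquad D(t)=|\tilde v_t|^2-|v_t|^2 .
\]
Note that $\tilde v=v$ at both ends of the cell. Let $K(t)$ be the relative entropy of $(x_t,\tilde v_t)$ with respect to $\pi\otimes\mathcal N(0,I)$. Then $K=K_x+K_v$, where
\[
K_x=\cE f(x)-\Ent(x)\ge0,\qquad K_v=\tfrac12\cE|\tilde v|^2+\tfrac p2\log(2\pi)-\Ent(v\,|\,x)\ge0 .
\]
Let $T_t$ be the Brenier map from the law of $x_t$ to $\pi$, and set
\[
w(t)=\tfrac12\cE|x_t-T_t(x_t)|^2,\qquad\cC(t)=\cE\ip{x_t-T_t(x_t)}{v_t}.
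\]
Talagrand's inequality gives $mw\le K_x$. Let $(x^0,v^0)$ be the motion in the cell without the jump, which does not depend on $u$. Put $g=g(u)=\nabla f_{\Psi(u)}(x_u^0)$, and define
\begin{align*}
\mathcal E(t)&=f(x_\delta)-f(x_t)-\tfrac12D(t)+\mathbf 1_{u>t}\big(\tfrac{\delta^2}2|g|^2-\delta\ip g{v_u^0}\big)\\
&\qquad+\int_t^\delta\big(\gamma D(s)+\varphi(s)\ip\beta{\nabla f(x_s)}\big)ds,\\
\mathcal E'&=\int_0^\delta\big(f(x_t)-D(t)\big)dt-\delta f(x_u)+\delta^5|g|^2 .
\end{align*}
The next three lemmas are proved below.

\begin{lemma}\label{lem:ent}
If $K(0)<\infty$, then for $0\le t\le\delta$,
\[
K(\delta)-K(t)\le\int_t^\delta\Big(-\frac{3\gamma}2K_v+\frac{\cE|\beta|^2}\gamma\Big)ds+\cE\,\mathcal E(t),
\]
and $K$ is bounded on the cell.
\end{lemma}

\begin{lemma}\label{lem:acc}
If $K(0)<\infty$, then
\[
\big[\cC+\gamma w\big]_0^\delta\le\int_0^\delta\Big(2K_v-K_x+\sqrt{2w\,\cE|\beta|^2}\Big)dt+\cE\,\mathcal E' .
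\]
\end{lemma}

\begin{lemma}\label{lem:quad}
Let $\hat\Lambda^2=p+\|v_0\|^2+\|\nabla f(x_0)\|^2+\|\beta\|^2$. Then
\[
|\E\,\mathcal E(0)|+|\E\,\mathcal E'|\le C\delta^4\hat\Lambda^2,\qquad\sup_{t\le\delta}|\E\,\mathcal E(t)|\le C\delta^3\hat\Lambda^2 .
\]
\end{lemma}

Let $\Phi=K+\frac\gamma2(\cC+\gamma w)$. At the ends of a cell, Talagrand's inequality for the Gaussian gives $\cE|\cE[v|x]|^2\le2K_v$. Hence $\frac\gamma2|\cC|\le\gamma\sqrt{wK_v}\le\frac23K_v+\frac38\gamma^2w$, and
\begin{equation}\label{eq:equiv}
\tfrac13K+\tfrac18\gamma^2w\le\Phi\le(2+\gamma^2/m)K\le3\gamma K/\lambda .
\end{equation}
Combine Lemmas~\ref{lem:ent}--\ref{lem:quad} with $\sqrt{2w\,\cE|\beta|^2}\le K_x/2+\cE|\beta|^2/m$. This yields
\[
\E\Phi(\delta)-\E\Phi(0)\le-\frac\gamma4\int_0^\delta\E K(t)\,dt+\frac{C\delta}\lambda\|\beta\|^2+C\delta^4\hat\Lambda^2 .
\]
Lemmas~\ref{lem:ent} and~\ref{lem:quad} also give $\E K(t)\ge\E K(\delta)-\delta\|\beta\|^2/\gamma-C\delta^3\hat\Lambda^2$. Return to global time, and write $k_j=\E K(j\delta)$ and $\Phi_j=\E\Phi(j\delta)$. Since $K(0)=0$, all these quantities are finite by induction, and
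\begin{equation}\label{eq:cell}
\Phi_{j+1}+\frac{\gamma\delta}4k_{j+1}\le\Phi_j+\frac{C\delta}\lambda\|N_j\|^2+C\delta^4\hat\Lambda_j^2 .
\end{equation}

\medskip\noindent\emph{Step 3: moments.} The inequality $f(x-a)\le f(x)-\ip a{\nabla f(x)}+|a|^2/2$ gives $\int e^{\ip a{\nabla f}}d\pi\le e^{|a|^2/2}$. Integrating over $a\sim\mathcal N(0,I/2)$ gives $\int e^{|\nabla f|^2/4}d\pi\le2^{p/2}$. The same bound holds for $|v|^2$ under $\mathcal N(0,I)$. By the variational formula for relative entropy, $\|v_{j\delta}\|^2+\|\nabla f(x_{j\delta})\|^2\le4k_j+4p$. Consequently,
\[
\Lambda_j^2+\hat\Lambda_j^2\le C(p+k_j+\|N_j\|^2).
\]

\medskip\noindent\emph{Step 4: conclusion.} Let $\mathcal V_j=\Phi_j+\frac{\gamma\delta}4k_j+C_1\|N_j\|^2/\lambda$, where $C_1$ is a large universal constant. We have $\delta^3+\ee^2/\lambda\le\gamma E^2$. By \eqref{eq:track}, \eqref{eq:cell} and Step 3,
\[
\mathcal V_{j+1}\le\mathcal V_j-\frac{\gamma\delta}4k_j-\frac{C_1\delta}{4\lambda}\|N_j\|^2+C\delta\gamma E^2(p+k_j+\|N_j\|^2).
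\]
Since $E\le c_0$, $\gamma\lambda\le m\le 1$ and $\lambda\le1$, inequality \eqref{eq:equiv} turns this into
\[
\mathcal V_{j+1}\le(1-c\lambda\delta)\mathcal V_j+C\delta\gamma E^2p .
\]
Moreover, $\mathcal V_0=9C_1\wass^2(\nu_0,\pi)/\lambda$. Finally, $\max(m,\gamma^2)=m\gamma/\lambda$. By \eqref{eq:equiv} and the convexity of $\wass^2$,
\[
\wass^2(\nu_n,\pi)\le2\|N_{nR}\|^2+4\E w(nh)\le\frac{C\lambda}{m\gamma}\mathcal V_{nR}\le\frac C{m\gamma}e^{-c\lambda nh}\wass^2(\nu_0,\pi)+\frac{CE^2p}m .
\]
This is the claim. \qed

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:node}]
Let $\Lambda=\Lambda_{kR}$, where $k$ is the step containing cell $j$. A Picard sweep is $h^2$-Lipschitz for $\max_r\|\cdot\|$, and the first sweep has size at most $Ch\Lambda$. So $\|g_i\|\le C\Lambda$ throughout the step, and one more sweep would change $\theta_j$ by at most $Ch^{2Q-1}\Lambda$. During the step, $X$ and $V$ move by at most $C\sqrt h\,\Lambda$ in norm. Hence $\Lambda_i\asymp\Lambda$ for all its cells.

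The extra sweep would output $X_{t_j}-\Psi(u_j)g_j+D_j$. Here $D_j=0$ if $\iota=0$, and otherwise
\[
D_j=e^{-\gamma u_j}\sum_{kR\le i<j}e^{-\gamma(j-1-i)\delta}\big(\delta\psi(\delta-u_i)-\Psi(\delta)\big)g_i .
\]
The last parenthesis is centered and bounded by $\delta^2$. The crude bound $\|D_j\|\le Ch\delta\Lambda$ gives $\|\theta_j-X_{j\delta}\|\le C(\delta+h^{2Q-1})\Lambda$, which is the second claim. Now replace each $g_i$ in $D_j$ by $\nabla f(X_{i\delta})$. This costs at most $Ch\delta(\delta+h^{2Q-1})\Lambda$. The resulting sum has orthogonal terms, so its norm is at most $C\sqrt R\,\delta^2\Lambda$. As $\sqrt R\,\delta^2=h^2/R^{3/2}$, the first claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ent}]
The jump and the map $(x,v)\mapsto(x,\tilde v)$ both preserve Lebesgue measure, hence $\Ent(x,v)$. Consider one of the intervals $(0,u)$ and $(u,\delta)$. There, $(x_t,v_t)$ is a linear function of the square-integrable data $(x,v,\beta)$ at the left endpoint, plus an independent nondegenerate Gaussian vector. Its density $\varrho_t$ is smooth and positive, and de Bruijn's identity gives
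\[
-\frac d{dt}\Ent(x_t,v_t)=\gamma p-\gamma\cE|\nabla_v\log\varrho_t|^2+\cE\ip\beta{\nabla_v\log\varrho_t}.
\]

The entropy does not drop at the left endpoint. To see this, compare with the same motion without $\beta$, started from a standard Gaussian. By Girsanov's theorem and data processing, the relative entropy grows by at most $s\,\cE|\beta|^2/(4\gamma)$ in time $s$. The reference law stays Gaussian, and all second moments are continuous, so we may let $s\downarrow0$.

It\^o's formula gives $\frac12\frac d{dt}\cE|v|^2=\gamma p-\gamma\cE|v|^2+\cE\ip\beta v$. Put $J=\cE|\nabla_v\log\varrho_t+\tilde v|^2$, which equals $\cE|\nabla_v\log\varrho_t|^2-2p+\cE|\tilde v|^2$. The two derivatives add up to
\[
-\gamma J+\cE\ip\beta{\nabla_v\log\varrho_t+\tilde v}+\gamma\cE D+\varphi\,\cE\ip\beta{\nabla f(x)} .
\]
The first two terms are at most $-\frac34\gamma J+\cE|\beta|^2/\gamma$, and $J\ge2K_v$ by the log-Sobolev inequality. Integrate, and add the change in $\cE f(x)$, the change in $\frac12\cE D$, and the jump of $\frac12\cE|v|^2$. This gives the stated inequality. The same computation on $[0,t]$ shows that $K$ is bounded.
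\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:acc}]
The differential inequality \eqref{eq:acc} below is a form of the Wasserstein acceleration inequality of \cite{Lu}. We give a direct proof by coupling.

Away from the jump, $(x_t,v_t)$ is continuous in $L^2$. So is $T_t(x_t)$, by uniqueness and stability of optimal plans. Hence $\cC$ is continuous there. The bound
\[
w(t)-w(s)\le\cE\ip{x_s-T_s(x_s)}{x_t-x_s}+\tfrac12\cE|x_t-x_s|^2,
\]
together with the one obtained by exchanging $s$ and $t$, shows that $w'=\cC$.

Fix $t$ in $(0,u)$ or $(u,\delta)$, and write $x=x_t$, $v=v_t$, $y=T_t(x)$. The Brenier map between two smooth positive densities on $\RR^p$ is a smooth diffeomorphism \cite{CF}. So $S=T_t^{-1}$ has a smooth positive definite Jacobian $\nabla S$, and a change of variables gives $\cE\log\det\nabla S(y)=\Ent(x)-\Ent(\pi)$.

Given $x$, couple $(\nabla S(y))^{-1/2}v$ optimally with $\xi\sim\mathcal N(0,I)$. Let $q(x)\ge0$ be the conditional mean of their inner product. Expanding both sides of Talagrand's inequality for the Gaussian gives
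\[
q(x)\ge p+\Ent_x(v)-\tfrac12\log\det\nabla S(y)-\tfrac p2\log(2\pi e),
\]
where $\Ent_x(v)$ is the entropy of the conditional law of $v$ at the point $x$.

Let $\omega$ be a smooth compactly supported cutoff with values in $[0,1]$. Put $\sigma=\omega(\nabla S)^{-1/2}$ and $b=e^f\operatorname{div}(e^{-f}\sigma^2)$. The diffusion $dZ=\frac12b(Z)\,d\tau+\sigma(Z)\,dB$ is reversible for $\pi$. Start it at $y$ and run it for time $s^2$, with $B_{s^2}=s\xi$ and an independent bridge. Since $\xi$ is independent of $x$, we get $Z_{s^2}\sim\pi$ and, in $L^2$,
\[
Z_{s^2}-y=s\sigma(y)\xi+o(s),\qquad\cE[Z_{s^2}-y\,|\,x]=\tfrac{s^2}2b(y)+o(s^2).
\]
Use $w(t+s)\le\frac12\cE|x_{t+s}-Z_{s^2}|^2$ and expand:
\[
\limsup_{s\downarrow0}\frac{w(t+s)-w(t)-s\cC(t)}{s^2/2}\le-\gamma\cC+\cE\ip{x-y}\beta-\cE\ip{S(y)-y}{b(y)}+\cE|v-\sigma\xi|^2 .
\]
By integration by parts, $-\cE\ip{S(y)-y}{b(y)}=\cE[p\omega^2-\tr\sigma^2]$. Also,
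\[
\cE|v-\sigma\xi|^2=\cE|v|^2+\cE\tr\sigma^2-2\cE[\omega q].
\]
The traces cancel. Let $\omega\uparrow1$, insert the bound on $q$, and use $\Ent(\pi)=\int f\,d\pi$. The upper limit is then at most
\begin{equation}\label{eq:acc}
-\gamma\cC+\sqrt{2w\,\cE|\beta|^2}+2K_v-K_x-\cE D+\cE f(x)-\int f\,d\pi .
\end{equation}
This expression is bounded, and continuous in $t$ on each of the two open intervals. A $C^1$ function whose upper second difference quotient above is everywhere negative is concave, since it has no interior local minimum after subtraction of an affine function. It follows that increments of $\cC$ on each interval are bounded by the integral of \eqref{eq:acc}.

At time $u$, the function $\cC$ jumps by $-\delta\,\cE\ip{x-y}g$. Let $\theta=x-\Psi(u)g$, so that $g=\nabla f(\theta)$. Convexity and smoothness give
\[
\ip{x-y}g\ge\Psi(u)|g|^2+f(\theta)-f(y)\ge f(x)-f(y)-\tfrac12\Psi(u)^2|g|^2 .
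\]
Add the jump to the two integrals. The terms $\int f\,d\pi$ cancel, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
Here $O(\delta^k)$ denotes a scalar with $L^1$ norm at most $C\delta^k\hat\Lambda^2$, and $\E_u$ integrates over $u$ only. Let $F=\nabla f(x_0)$. The vectors $g$, $\nabla f(x_t)$ and $\nabla f(x_t^0)$ are within $C\delta\hat\Lambda$ of $F$ in $L^2$. Moreover,
\[
x_t=x_t^0-\delta\psi(t-u)g\,\mathbf 1_{t\ge u},\qquad v_t=v_t^0-\delta e^{-\gamma(t-u)}g\,\mathbf 1_{t\ge u}.
\]
Therefore
\begin{align*}
f(x_t)&=f(x_t^0)-\delta(t-u)_+|F|^2+O(\delta^3),\\
\ip{\nabla f(x_t)}{v_t}&=\ip{\nabla f(x_t^0)}{v_t^0}-\delta\mathbf 1_{t\ge u}|F|^2+O(\delta^2).
\end{align*}
We have $\E_u\varphi(t)=0$ and $\E_u\varphi(t)^2=-\delta\,\E_u[\varphi(t)\mathbf 1_{t\ge u}]=t(\delta-t)$. Since $D=-2\varphi\ip{\nabla f(x)}v+\varphi^2|\nabla f(x)|^2$, we obtain
\begin{equation}\label{eq:means}
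\E_uf(x_t)=f(x_t^0)-\tfrac{t^2}2|F|^2+O(\delta^3),\qquad\E_uD(t)=-t(\delta-t)|F|^2+O(\delta^3).
\end{equation}
Likewise, $\E_u[\varphi(t)\ip\beta{\nabla f(x_t)}]=O(\delta^3)$.

\emph{The term $\mathcal E'$.} We have $\delta\,\E_uf(x_u)=\int_0^\delta f(x^0_t)dt$. By \eqref{eq:means}, $\E_u\mathcal E'=(-\frac16+\frac16)\delta^3|F|^2+O(\delta^4)$.

\emph{The term $\mathcal E(t)$.} Since $|g-\nabla f(x_u^0)|\le\delta^2|g|$,
\[
\E_u[\mathbf 1_{u>t}\,\delta\ip g{v_u^0}]=f(x_\delta^0)-f(x_t^0)+O(\delta^3).
\]
By \eqref{eq:means}, the remaining coefficient of $|F|^2$ in $\E_u\mathcal E(t)$ is $\frac12[-(\delta^2-t^2)+t(\delta-t)+\delta(\delta-t)]=0$. So $\E_u\mathcal E(t)=O(\delta^3)$.

\emph{The term $\mathcal E(0)$.} Here $D(0)=0$, and the integral contributes $-\gamma\delta^3|F|^2/6+O(\delta^4)$. Let $\bar g=g(\delta)$ and $\bar\theta=x_\delta^0-\Psi(\delta)\bar g$. The Hamilton--Jacobi identity $\partial_af_a=-|\nabla f_a|^2/2$ gives
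\[
\frac d{du}f_{\Psi(u)}(x_u^0)=\ip{g(u)}{v_u^0}-\tfrac12\psi(u)|g(u)|^2 .
\]
Integrating over $[0,\delta]$,
\[
\E_u[\delta\ip g{v_u^0}]=f(\bar\theta)+\tfrac12\Psi(\delta)|\bar g|^2-f(x_0)+\tfrac12\int_0^\delta\psi(u)|g(u)|^2du .
\]
Also $f(x_\delta)=f(\bar\theta)+\ip{\bar g}{\Psi(\delta)\bar g-\delta\psi(\delta-u)g}+O(\delta^4)$. Up to $O(\delta^4)$, the other terms of $\E_u\mathcal E(0)$ therefore add up to
\begin{align*}
&\tfrac12\Psi(\delta)|\bar g|^2-\int_0^\delta\psi(\delta-u)\ip{\bar g}{g(u)}du+\tfrac12\int_0^\delta(\delta-\psi(u))|g(u)|^2du\\
&\quad=\big(\tfrac{\delta^2}2-\Psi(\delta)\big)|\bar g|^2+\int_0^\delta\big(\delta-\psi(u)-\psi(\delta-u)\big)\ip{\bar g}{g(u)-\bar g}du+O(\delta^4).
\end{align*}
The parenthesis in the last integral is at most $C\delta^2$ in absolute value, so that integral is $O(\delta^4)$. The first term is $\gamma\delta^3|F|^2/6+O(\delta^4)$, which cancels the contribution found above.
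\end{proof}

\section{Proofs of the lower bounds}

Let $f=|\theta|^2/2$ and $\nu_0=\pi$. Given the nodes, $\vartheta_n\sim\mathcal N(0,s^2I)$, where $s\ge0$ does not depend on $p$. A standard Gaussian vector $\xi$ satisfies $\||\xi|-\sqrt p\|\le\sqrt2$. Comparing Euclidean norms therefore gives
\[
\liminf_{p\to\infty}\wass(\nu_n,\pi)/\sqrt p\ge\|s-1\| .
\]
To bound $s$, take $p=1$ and $T=nh=J\delta$. Let $Y$ be the exact stationary diffusion with the same initial state and the same Brownian motion. For any variable $Z$, write $\bar Z=\cE[ZY_T]$. By the Cauchy--Schwarz inequality, $s-1\ge\overline{\vartheta_n-Y_T}$. So for every symmetric random variable $S$,
\begin{equation}\label{eq:low}
\|s-1\|\ge\|S\|/\sqrt2-\big\|\overline{\vartheta_n-Y_T}-S\big\| .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:1}]
Let $z_j=X_j-Y_{j\delta}$ and $n_j=\int Y_{j\delta+t}\,\mu_j(dt)$. Then $z_{j+1}=(1-\delta)z_j-\delta r_j+n_j$, where
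\[
r_j=e_j-u_j(z_j+r_j)+\int_{j\delta}^{t_j}(Y_t-Y_{t_j})\,dt .
\]
For $t\le T$ we have $\bar Y_t=e^{t-T}$, and $t\mapsto\sqrt2\,\bar W_t$ is $2$-Lipschitz. Let $\zeta=\max_{j\le J}\|\bar z_j\|$. The barred Picard iterates obey the same linear recursion, with a first sweep of size at most $Ch(1+\zeta)$. Hence $\|\bar e_j\|\le Ch^Q(1+\zeta)$, and
\[
\|\bar r_j\|\le C(\delta+h^Q)\zeta+C(\delta^2+h^Q),\qquad\bar n_j=\delta e^{j\delta-T}(\delta/2-u_j)+O(\delta^3).
\]
Unroll $\bar z_l=\sum_{j<l}(1-\delta)^{l-1-j}(\bar n_j-\delta\bar r_j)$ for $l\le J$. The $\bar n_j$ are independent and centered, so $\zeta\le C(\delta^{3/2}+h^Q)$. It follows that $\|\bar z_J-S\|\le C(\delta^2+h^Q)$, where
\[
S=\sum_{j<J}(1-\delta)^{J-1-j}\,\delta e^{j\delta-T}(\delta/2-u_j).
\]
This variable is symmetric, and $\|S\|\ge c\delta^{3/2}$ because $T\ge1$. Apply \eqref{eq:low}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:2}(a)]
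We may assume $\ee/\gamma\le E_0$, since otherwise the claim is trivial for $C\ge c$. Let
\[
\mathsf A=\begin{pmatrix}0&1\\-1&-\gamma\end{pmatrix},\qquad\mathbf k(t)=e^{t\mathsf A}\binom01,\qquad Z_j=\binom{X_{j\delta}-Y_{j\delta}}{V_{j\delta}-P_{j\delta}} .
\]
For $\gamma\le2$ we have $\|e^{t\mathsf A}\|_{\rm op}\le Ce^{-\gamma t/4}$. Measure time from the start of cell $j$, and let $X^0$ be the motion without the jump. Duhamel's formula gives
\[
Z_{j+1}=e^{\delta\mathsf A}Z_j+\int_0^\delta\mathbf k(\delta-t)X_t\,dt-\delta\mathbf k(\delta-u_j)g_j=e^{\delta\mathsf A}Z_j+\mathbf n_j+\mathbf m_j .
\]
Here $\mathbf n_j=\int\mathbf k(\delta-t)Y_t\,\mu_j(dt)$ and, by \eqref{eq:ej},
\begin{align*}
\mathbf m_j&=\int\mathbf k(\delta-t)(X^0_t-Y_t)\,\mu_j(dt)-\delta\mathbf k(\delta-u_j)e_j\\
&\quad+\delta g_j\Big[\Psi(u_j)\mathbf k(\delta-u_j)-\int_{u_j}^\delta\mathbf k(\delta-t)\psi(t-u_j)\,dt\Big].
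\end{align*}
The bracket equals $\frac12(u_j^2-(\delta-u_j)^2)\binom01+O(\delta^3)$, and its leading part is centered. Let $\zeta=\max_{j\le J}\|Z_j\|$. By Lemma~\ref{lem:node}, $\mathbf m_j$ is a martingale difference of norm at most $C\delta^2\zeta+C\delta^3(1+\zeta)$, plus a term of norm at most $C(\delta^4+\delta\ee)(1+\zeta)$. The $\mathbf n_j$ are martingale differences of norm at most $C\delta^2$.

Recall that $E_0^2=\delta^3/\gamma$. After unrolling, the $\mathbf n_j$ contribute at most $CE_0$ to $\|Z_l\|$. The $\mathbf m_j$ contribute at most
\[
CE_0\zeta+C(\delta E_0+E_0^2+\ee/\gamma)(1+\zeta).
\]
Hence $\zeta\le CE_0$, and the latter contribution is at most $C(\delta E_0+E_0^2+\ee/\gamma)$.

We have $\bar Y_t=(e^{(T-t)\mathsf A})_{11}$. Put $\Gamma(t)=(e^{t\mathsf A})_{12}(e^{t\mathsf A})_{11}$. The contribution of the $\mathbf n_j$ to $\overline{\vartheta_n-Y_T}$ is $\sum_j\int\Gamma(T-j\delta-t)\,\mu_j(dt)$. By Taylor's formula and orthogonality, it is within $C\delta E_0$ of the symmetric variable
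\[
S=\sum_{j<J}\Gamma'(T-j\delta)\,\delta(u_j-\delta/2).
\]
Now $\Gamma'(0)=1$ and $|\Gamma''|\le C$. For small $\gamma$, we also have $\Gamma'(t)=e^{-\gamma t}\big(\cos(t\sqrt{4-\gamma^2})+O(\gamma)\big)$. As $T\ge1/\gamma$, these facts give $\|S\|^2\ge c\delta^3/\gamma$ for all $\gamma\le2$. Apply \eqref{eq:low}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:2}(b)]
Work in the eigendirection of eigenvalue $1$, centered at the minimizer. The hypothesis reads $\gamma\le c_0\delta^3$. The noise is additive and centered given the nodes, so it can only increase second moments. We therefore drop it.

First let $R=1$. The last Picard iterate is $\alpha_1x+\alpha_2v$, where $\alpha_1=1-u^2/2+O(\delta^4)$. We have $\alpha_2=u+O(\delta^4)$ for $Q=2$. For $Q\ge3$, and for the Picard fixed point, $\alpha_2=u-u^3/2+O(\delta^4)$. The step matrix is
\[
\mathsf B=\begin{pmatrix}1-\delta(\delta-u)\alpha_1&\delta-\delta(\delta-u)\alpha_2\\-\delta\alpha_1&1-\delta\alpha_2\end{pmatrix}+O(\gamma\delta).
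\]
Let $\mathsf O=\big(\begin{smallmatrix}\cos\delta&\sin\delta\\-\sin\delta&\cos\delta\end{smallmatrix}\big)$. Direct expansion gives
\begin{gather*}
\mathsf B=\mathsf O+\delta(u-\delta/2)\operatorname{diag}(1,-1)+O(\delta^3),\qquad\E\mathsf B=\mathsf O+O(\delta^4),\\
\det\mathsf B=1+\delta(u\alpha_1-\alpha_2)+O(\gamma\delta).
\end{gather*}
Use $|\mathsf B|^2=2\det\mathsf B+(\mathsf B_{11}-\mathsf B_{22})^2+(\mathsf B_{12}+\mathsf B_{21})^2$. Then
\[
\tfrac12\E|\mathsf B|^2\ge1-\tfrac18\delta^4+\tfrac16\delta^4-C(\delta^5+\gamma\delta)\ge1+\delta^4/30 .
\]
So $\E[\mathsf B^\top\mathsf B]=(1+a\delta^4)I+\delta^4\mathsf T$, with $a\ge1/30$ and $\mathsf T$ bounded, symmetric and traceless. Conjugation by $\mathsf O$ rotates the plane of such matrices by the angle $2\delta$. Hence there is a symmetric $\mathsf S=O(\delta^3)$ with $\mathsf O^\top\mathsf S\mathsf O-\mathsf S=-\delta^4\mathsf T$, and
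\[
\E[\mathsf B^\top(I+\mathsf S)\mathsf B]=(1+a\delta^4)I+\mathsf S+O(\delta^7)\succcurlyeq(1+\delta^4/40)(I+\mathsf S).
\]

For general $R$ and matched weights, the step matrix is within $Ch^{2Q}$ of a product of $R$ independent copies of the fixed-point matrix $\mathsf B$. The expected quadratic form defined by $I+\mathsf S$ then grows at each step by a factor of at least $1+h\delta^3/40-Ch^{2Q}>1$.

In both cases, $\|\vartheta_n\|+\|\bv_n\|\to\infty$. The coefficient of $\bv_n$ in $\vartheta_{n+1}$ is at least $h/2$. Bounded position moments would therefore imply bounded velocity moments. So $\sup_n\|\vartheta_n\|=\infty$, which proves the claim.
\end{proof}

\end{document}
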